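\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Explicit compact solvmanifolds with parallel Weyl tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pseudo-Riemannian manifold is called ECS if its Weyl tensor is parallel and
nonzero, while its curvature tensor is not parallel. Derdzinski and Terek
showed that compact, locally homogeneous, geodesically incomplete ECS
manifolds of rank two exist in all odd dimensions $n\ge5$. We give a short,
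self-contained proof of their theorem, by writing down one left-invariant
metric on a solvable Lie group with an evident lattice. The same formula works
in all even dimensions $n\ge6$ except $8$, and a variant yields rank-one
examples for all $n\ge8$.
\end{abstract}

\maketitle

\section*{Introduction}

A pseudo-Riemannian manifold of dimension $n\ge4$ is \emph{essentially
conformally symmetric}, or \emph{ECS}, when its Weyl tensor $W$ is parallel,
and neither $W$ nor the covariant derivative of the curvature tensor vanishes
identically. The $1$-forms whose exterior product with every $2$-form
$W(X,Y,\cdot\,,\cdot)$ is zero correspond, under the metric, to the sections
of the \emph{Olszak distribution} $\cD$ \cite{olszak}. The dimension of $\cD$,
which is $1$ or $2$, is called the \emph{rank} of the manifold.

The first ECS metrics are due to Roter \cite[Corollary 3]{roter}, and the
local classification to Derdzinski and Roter \cite{dr-local}, see also
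\cite{dt-corr}. Compact examples of all dimensions $n\ge5$ were found in
\cite{dr-compact,dt-new}. These have rank one, are complete, and fail to be
locally homogeneous. Derdzinski and Terek \cite[Theorem 6.1]{dt} then proved
that all three features can be reversed: \emph{for each odd $n\ge5$ there is a
compact, locally homogeneous, geodesically incomplete rank-two ECS manifold of
dimension $n$. It is a nontrivial torus bundle over the circle, its fibres are
the leaves of $\cP^\perp$ for a null parallel line field $\cP\subseteq\cD$,
and its fundamental group has no Abelian subgroup of finite index.}

We reprove this result as Theorem~\ref{main}, using the metric
\[
\theta_1^2+2\,dr\,\theta_2+\theta_3^2+\sum_{j=3}^{n-1}\theta_j\theta_{n+2-j},
\qquad\text{where }\ \theta_j=e^{(n-2j)r}dx_j.
\]

The proof in \cite{dt}, which is also the one outlined in the survey
\cite{terek}, starts from a Roter metric and looks for a discrete group of
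isometries. It constructs combinatorial objects called $\Z$-spectral systems,
diagonalizes an operator on a symplectic space of solutions of a differential
equation, and selects a Lagrangian subspace so as to obtain a suitable
discrete subgroup of a Heisenberg group. It then analyzes the quotient, and
takes local homogeneity from \cite{derdzinski}. We go in the opposite
direction and need none of these steps. The compact manifold is chosen first,
as the mapping torus of a symmetric power of a $2\times2$ integer matrix. The
forms $dr,\theta_j$ descend to it, so that the topological claims and local
homogeneity are built in. To recognize the metric as one of Roter's, we only
have to differentiate three powers of a variable $t$.

One observation replaces the combinatorics. The exponents $n-2j$, for $0<j<n$,
form an arithmetic progression centered at $0$, which accounts for the
lattice. Deleting the term $n-4$ leaves two progressions whose centers, $n-2$
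and $-2$, add up to the deleted term. For $t=e^{(n-4)r}$ this says that
$e^{-2r}$ and $e^{(n-2)r}$ have the form $t^\alpha$ and $t^{1-\alpha}$. Hence
they solve the same equation $\ddot u=fu$, as Roter's metrics require.

The tools are known. Lemma~\ref{roter} is Roter's computation \cite{roter},
with the rank as determined in \cite[Sect.~1]{dt-corr}, and we include its
proof for completeness. Lemma~\ref{rosen} is the classical passage between
Brinkmann and Rosen coordinates of a plane wave; see \cite{bo,prt}, also for
the role of power functions. The same diffeomorphism appears in
\cite[Lemma 3.2]{dt}, where it is applied to a group action rather than to the
metric. Lattices are obtained from powers of a quadratic unit in
\cite[Lemma 1.1]{dt} as well. The use of left-invariant metrics to produce
incomplete torus bundles goes back, in dimension three, to Guediri and
Lafontaine \cite{gl}; for three-dimensional plane waves see \cite{abz}. Our
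contribution is the choice of the metric.

Whether compact locally homogeneous ECS manifolds of even dimension exist was
left open in \cite{dt}. Our argument does not involve the parity of $n$, and
covers every $n\ge5$ except $8$. This is consistent with the parity
obstruction in \cite[Sect.~2]{dt}, which concerns only $\Z$-spectral systems.

The appendices are not needed for Theorem~\ref{main}. Appendix~\ref{appa}
varies the formula to obtain rank-one examples for all $n\ge8$, so that
\emph{compact locally homogeneous ECS manifolds exist in every dimension
$n\ge5$}. It also recovers the particular universal coverings used in
\cite{dt}. Appendix~\ref{appb} gives non-homogeneous examples like those of
\cite[Theorem B.1]{dt}. We make no claim about dimension four, or about rank
two in dimension eight.

\section{Preliminaries}

For $1$-forms we write $\xi\eta=(\xi\otimes\eta+\eta\otimes\xi)/2$ and
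$\xi\wedge\eta=\xi\otimes\eta-\eta\otimes\xi$. The curvature tensor of a
metric $g$ is $R(X,Y,Z,Z')=g(R(X,Y)Z,Z')$, where
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. A dot stands for $d/dt$, and
scalars are identified with multiples of the identity operator.

Let $V$ be a real vector space of dimension $n-2\ge2$ with a nondegenerate
symmetric bilinear form $\ip{\cdot\,}{\cdot}$. Given a traceless self-adjoint
operator $A\ne0$ on $V$ and a nonconstant smooth function
$f:(0,\infty)\to\R$, we consider \emph{Roter's metric}
\begin{equation}\label{model}
\ip{Kv}{v}\,dt^2+dt\,ds+\ip{dv}{dv},\qquad\text{where }\ K=f(t)+A,
\end{equation}
on the manifold of all $(t,s,v)\in(0,\infty)\times\R\times V$. Let $\cP$ be
the null line field spanned by $2\partial_s$, the gradient of $t$.

\begin{lemma}\label{roter}
The metric \eqref{model} is ECS and geodesically incomplete. Its rank is two
if\/ $\rank A=1$, and one otherwise. The form $dt$ is parallel,
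$\cP\subseteq\cD$, and the Ricci tensor equals $(2-n)f\,dt^2$.
\end{lemma}

\begin{proof}
Call the metric $g$, and fix linear coordinates $v^i$ in $V$. The
Euler--Lagrange equations for $s$ and $v$ show that $t''=0$ and
$v''=(t')^2Kv$ along any geodesic. In other words,
\begin{equation}\label{hess}
\nabla dt=0,\qquad\nabla dv^i=(Kv)^i\,dt\otimes dt.
\end{equation}
As $t$ is positive and affine along geodesics, no geodesic with $t'\ne0$ is
complete.

By \eqref{hess}, the $2$-forms $\omega^i=dt\wedge dv^i$ are parallel. For a
self-adjoint operator $B$ on $V$, put
$R_B=\sum_{i,j}\ip{B\partial_i}{\partial_j}\,\omega^i\otimes\omega^j$. The
Ricci identity applied to \eqref{hess} gives
\[
dt(R(X,Y)Z)=0,\qquad
dv^i(R(X,Y)Z)=\sum\nolimits_jK^i_j\,\omega^j(X,Y)\,dt(Z).
\]
Thus $R$ and $R_K$ agree when the last argument is $\partial_s$ or
$\partial_i$. Skew-symmetry in the last two arguments now yields
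$R=R_K=fR_1+R_A$.

Here $R_1$ is the Kulkarni--Nomizu product of $dt^2$ with $\ip{dv}{dv}$, and
hence with $g$, since $g-\ip{dv}{dv}$ is divisible by $dt$. So $R_1$ has no
Weyl part. As $dt$ is orthogonal to itself and to all $dv^i$, the Ricci
contraction of $R_B$ is $-(\tr B)\,dt^2$. This gives the Ricci tensor, and
shows that $W=R_A$. Therefore $W$ is parallel and nonzero, while
$\nabla R=df\otimes R_1$ is not identically zero.

The nonzero $2$-forms $W(X,Y,\cdot\,,\cdot)$ at a point are the forms
$dt\wedge\ip{a}{dv}$ with $0\ne a\in A(V)$. Hence $\cD$ corresponds to the
intersection, over all such $a$, of the planes spanned by $dt$ and
$\ip{a}{dv}$. This is a plane if $\rank A=1$, and the line $\R\,dt$ otherwise.
\end{proof}

\section{Models in Rosen coordinates}

\begin{lemma}\label{rosen}
Let $E(t)$, $t>0$, be a smooth curve of mutually commuting, invertible,
self-adjoint operators on $V$ with $\ddot E=KE$. The diffeomorphism
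$(t,z,y)\mapsto(t,s,v)=(t,\,z-\ip{\dot Ey}{Ey},\,Ey)$ of\/
$(0,\infty)\times\R\times V$ pulls \eqref{model} back to
$dt\,dz+\ip{E^2dy}{dy}$.
\end{lemma}

\begin{proof}
Since $E$ and $\dot E$ are self-adjoint and commute,
\begin{align*}
\ip{dv}{dv}&=\ip{E^2dy}{dy}+2\ip{\dot Ey}{E\,dy}\,dt
 +\ip{\dot Ey}{\dot Ey}\,dt^2,\\
dt\,ds&=dt\,dz-2\ip{\dot Ey}{E\,dy}\,dt
 -\ip{\dot Ey}{\dot Ey}\,dt^2-\ip{Kv}{v}\,dt^2.
\end{align*}
Adding the two lines proves the claim.
\end{proof}

\begin{corollary}\label{power}
Let $V=V'\oplus V''$ be an orthogonal decomposition, and write $y=y'+y''$
accordingly. Let $N\ne0$ be a self-adjoint operator on $V$ with $N^2=0$ and
$N(V'')=\{0\}$, and let $\alpha\in\R\smallsetminus\{0,1,-1/2\}$. Then
\begin{equation}\label{pow}
dt\,dz+t^{2\alpha}\ip{dy'}{dy'}+t^{2-2\alpha}\ip{dy''}{dy''}
+t^{2\alpha+2}\ip{N\,dy}{dy}
\end{equation}
is isometric, by a map preserving $t$, to Roter's metric \eqref{model} with
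$f=\alpha(\alpha-1)/t^2$ and $A=(2\alpha+1)N$.
\end{corollary}

\begin{proof}
This $f$ is nonconstant, while $A$ is nonzero and nilpotent, hence traceless.
Being self-adjoint, $N$ preserves $V'$. Set
\[
E=t^\alpha+\tfrac12t^{\alpha+2}N\ \text{ on }V',\qquad
E=t^{1-\alpha}\ \text{ on }V''.
\]
These operators commute, are invertible and self-adjoint, and
$dt\,dz+\ip{E^2dy}{dy}$ equals \eqref{pow}. The operator $d^2/dt^2-f$
annihilates $t^\alpha$ and $t^{1-\alpha}$, and sends $t^{\alpha+2}$ to
$(4\alpha+2)t^\alpha$. Thus $\ddot E-fE=(2\alpha+1)t^\alpha N=AE$, and
Lemma~\ref{rosen} applies.
\end{proof}

\section{From binary forms to compact quotients}

Let $n\ge5$. On $\R^n$, with the coordinates $(r,x)=(r,x_1,\dots,x_{n-1})$, we
use the coframe
\begin{equation}\label{coframe}
dr,\quad\theta_j=e^{(n-2j)r}dx_j\qquad(j=1,\dots,n-1).
\end{equation}
For $a\in\R$, let $F_a$ be the diagonal operator on $\R^{n-1}$ multiplying
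$x_j$ by $e^{(2j-n)a}$. The maps
\begin{equation}\label{group}
(r,x)\mapsto(r+a,\,F_ax+w),\qquad(a,w)\in\R\times\R^{n-1},
\end{equation}
form a solvable Lie group $G$, which acts simply transitively on $\R^n$ and
preserves each of the forms \eqref{coframe}.

\begin{lemma}\label{lattice}
Some subgroup $\Gamma$ of $G$ acts on $\R^n$ freely and properly
discontinuously, in such a way that $M=\R^n/\Gamma$ is a torus bundle over the
circle whose fibres are the images of the levels of $r$. Moreover, $\Gamma$
has no Abelian subgroup of finite index.
\end{lemma}

\begin{proof}
The matrix
$\Phi=\left[\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right]
\in\mathrm{SL}(2,\Z)$ has eigenvalues $e^{\pm c}$ with $c>0$. Pick nonzero
linear forms $\xi,\eta$ on $\R^2$ with $\xi\circ\Phi=e^c\xi$ and
$\eta\circ\Phi=e^{-c}\eta$. Identify $\R^{n-1}$ with the space of homogeneous
polynomials of degree $n-2$ on $\R^2$ via
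$x\mapsto\sum_jx_j\,\xi^{j-1}\eta^{n-1-j}$. Then $F_c$ is the substitution
$p\mapsto p\circ\Phi$. Hence $F_c(\Sigma)=\Sigma$ for the lattice $\Sigma$ of
polynomials having integer coefficients in the standard coordinates of $\R^2$.

Consequently, the maps \eqref{group} with $(a,w)\in c\Z\times\Sigma$ form a
group $\Gamma$. If one of them has a fixed point, then $a=0$, and so $w=0$. If
it moves a given compact set to a set meeting it, then $a$ is bounded, hence
so is $w$, which leaves finitely many choices. The action is therefore free
and properly discontinuous. Its quotient is the mapping torus of the
automorphism of $\R^{n-1}/\Sigma$ induced by $F_c$, and $r$ induces the bundle
projection $M\to\R/c\Z$.

A finite-index subgroup of $\Gamma$ contains a positive power of every element
of $\Gamma$. It thus contains a map $(r,x)\mapsto(r+a,F_ax)$ with $a\ne0$ and,
as $\Sigma$ spans $\R^{n-1}$, a translation by some $w$ with $w_1\ne0$. These
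do not commute, since $F_aw\ne w$.
\end{proof}

\section{The locally homogeneous examples}

\begin{theorem}\label{main}
Let $n\ge5$ be odd or, more generally, let $n\ge5$ and $n\ne8$. Then
\begin{equation}\label{metric}
g=\theta_1^2+2\,dr\,\theta_2+\theta_3^2+\sum_{j=3}^{n-1}\theta_j\theta_{n+2-j}
\end{equation}
descends to a locally homogeneous, geodesically incomplete rank-two ECS metric
on the compact $n$-manifold $M=\R^n/\Gamma$ of Lemma~\ref{lattice}. The
manifold $M$ is a nontrivial torus bundle over the circle, its fibres are the
leaves of $\cP^\perp$ for a null parallel line field $\cP\subseteq\cD$, and
its fundamental group $\Gamma$ has no Abelian subgroup of finite index.
\end{theorem}

\begin{proof}
Let $V''$ be the $x_1$-axis and $V'$ the space of the variables
$x_3,\dots,x_{n-1}$. For $y=(x_1,x_3,\dots,x_{n-1})\in V=V'\oplus V''$, set
\[
\ip{y}{y}=x_1^2+\sum_{j=3}^{n-1}x_jx_{n+2-j},\qquad Ny=(0,\dots,0,x_3).
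\]
Then $\ip{Ny}{\tilde y}=x_3\tilde x_3$, so $N$ is self-adjoint. It has rank
one, vanishes on $V''$, and satisfies $N^2=0$ because $n-1\ne3$. Next, let
\[
t=e^{(n-4)r},\qquad z=\frac{2x_2}{n-4},\qquad\alpha=-\frac2{n-4}.
\]
Thus $\alpha<0$, and $\alpha\ne-1/2$ as $n\ne8$. Since $t^\alpha=e^{-2r}$,
$t^{1-\alpha}=e^{(n-2)r}$ and $t^{\alpha+1}=e^{(n-6)r}$, the four terms of
\eqref{pow} are, in order,
\[
2\,dr\,\theta_2,\qquad\sum_{j=3}^{n-1}\theta_j\theta_{n+2-j},\qquad
\theta_1^2,\qquad\theta_3^2.
\]
By Corollary~\ref{power} and Lemma~\ref{roter}, $g$ is an incomplete rank-two
ECS metric on $\R^n$, with a null parallel line field $\cP\subseteq\cD$ such
that $\cP^\perp=\ker dt=\ker dr$.

The transitive group $G$ preserves the forms \eqref{coframe}, hence also $g$
and $\cP$. So both descend to $M$, and the metric on $M$ is locally
homogeneous. It is incomplete because complete geodesics would lift to
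complete geodesics. The remaining claims come from Lemma~\ref{lattice}, the
bundle being nontrivial since $\pi_1M=\Gamma$ is not Abelian.
\end{proof}

For odd $n$ the space $V'$ has neutral signature. Hence $g$ and $-g$ realize
both signatures occurring in \cite{dt}, namely those whose two indices differ
by one.

\appendix

\section{Other invariant ECS metrics}\label{appa}

Let $n\ge5$ and $\varepsilon=\pm1$, and let positive integers $b$ and
$k\le l$ satisfy one of the conditions
\begin{enumerate}
\item[(i)] $b<k$, \ $2l<n+b$, \ $k+l=3b$ \ and \ $n\ne4b$;
\item[(ii)] $2l<b$ \ and \ $k+l=3b-n$.
\end{enumerate}
Either one implies that $2b<n$. The metric \eqref{metric} is the case
$(\varepsilon,b,k,l)=(1,2,3,3)$ of
\begin{equation}\label{general}
\sum_{j=1}^{b-1}\theta_j\theta_{b-j}+2\,dr\,\theta_b
+\varepsilon\,\theta_k\theta_l+\sum_{j=b+1}^{n-1}\theta_j\theta_{n+b-j}.
\end{equation}

\begin{theorem}\label{family}
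Under either condition, the conclusions of Theorem~\ref{main} hold for
\eqref{general}, except that the rank is one when $k<l$. In particular,
compact locally homogeneous rank-one ECS manifolds exist in all dimensions
$n\ge8$.
\end{theorem}

\begin{proof}
Write $j^*=b-j$ for $0<j<b$ and $j^*=n+b-j$ for $b<j<n$. Let $V$ be the space
of the variables $x_j$, $j\ne b$, with the standard basis $e_j$ and with
$\ip{y}{y}=\sum_{j\ne b}x_jx_{j^*}$. It is the orthogonal sum of the subspaces
$V_-$ and $V_+$ corresponding to $j<b$ and $j>b$. The operator
$Ny=\varepsilon(x_ke_{l^*}+x_le_{k^*})/2$ is self-adjoint, and
$\ip{Ny}{y}=\varepsilon x_kx_l$. Its rank is $1$ if $k=l$ and $2$ if $k<l$.
Also $N^2=0$, since $k\le l<l^*\le k^*$.

Put $t=e^{(n-2b)r}$, $z=2x_b/(n-2b)$ and
\[
(V',V'',\alpha)=\begin{cases}
(V_+,\,V_-,\,-b/(n-2b))&\text{in case (i)},\\
(V_-,\,V_+,\,(n-b)/(n-2b))&\text{in case (ii)}.
\end{cases}
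\]
Then $N(V'')=\{0\}$ and $\alpha\notin\{0,1,-1/2\}$. As
$\theta_i\theta_j=e^{2(n-i-j)r}dx_i\,dx_j$, the metric \eqref{general} equals
\eqref{pow}, and we conclude as in the proof of Theorem~\ref{main}. For the
final clause, use (i) with $(b,k,l)=(3,4,5)$ if $n\ne12$, and with
$(b,k,l)=(4,5,7)$ if $n=12$.
\end{proof}

The examples in the final clause have $\rank A=2<n-3$. They are thus
nongeneric, as required by \cite[Theorem E]{dt-metric}.

\begin{remark}
The universal coverings in \cite[Theorem 6.1]{dt} are Roter metrics with $n$
odd, $f=(n^2-1)/(4t^2)$, $\rank A=1$, and the indices of $V$ differing by one.
Theorem~\ref{family} provides compact quotients of each of them. Indeed, write
$n=2b+1$. Use (i) with $k=l=3b/2$ if $b$ is even, and (ii) with $k=l=(b-1)/2$
if $b$ is odd. Then $\alpha(\alpha-1)=b(b+1)=(n^2-1)/4$, and the indices of
$V$ differ by one. A traceless self-adjoint operator of rank one has the form
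$\pm\ip{a}{\cdot\,}a$ with $a\ne0$ null, so by Witt's theorem the sign
determines it up to an isometry of $V$. Both signs and both signatures are
obtained by changing $\varepsilon$ and the overall sign of \eqref{general}.
\end{remark}

\section{Dilational examples without local homogeneity}\label{appb}

Following \cite[Appendix B]{dt}, a compact quotient of \eqref{model} is called
\emph{dilational} if the flat connection induced in $\cP$ has infinite
holonomy. The deformation argument of \cite[Appendix A]{dt}, based on the
implicit mapping theorem, can be replaced by quadratures.

We keep the notation of the proof of Theorem~\ref{main}. The group $\Gamma$
multiplies $t$ by the integer powers of $q=e^{(n-4)c}>1$. Say that a smooth
function $u$ of $t>0$ has \emph{degree} $\mu$ if $u(qt)=q^\mu u(t)$, that is,
if $t^{-\mu}u$ is periodic in $\log t$ with period $\log q$.

\begin{theorem}
Let $n\ge5$ and $n\ne8$. Each positive function $u$ of degree
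$\alpha=-2/(n-4)$, other than a multiple of $t^\alpha$, gives rise to a
dilational metric on $M$ which is not locally homogeneous and has all the
other properties listed in Theorem~\ref{main}.
\end{theorem}

\begin{proof}
A function $\psi$ of degree $\mu\ne-1$ has an antiderivative $I\psi$ of degree
$\mu+1$, equal to $\int_0^t\psi$ if $\mu>-1$ and to $-\int_t^\infty\psi$ if
$\mu<-1$. As $\alpha<0$ and $2\alpha\ne-1$, we may define
\[
f=\ddot u/u,\qquad\hat u=u\,I(u^{-2})>0,\qquad\phi=I\big(u^{-2}I(u^2)\big),
\]
of degrees $-2$, $1-\alpha$ and $2$. If $f$ were constant, it would vanish,
and $u$ would be a nonzero affine function of negative degree, which is
impossible.

The identity $(d^2/dt^2-f)(u\psi)=u^{-1}d(u^2\dot\psi)/dt$ shows that
$d^2/dt^2-f$ annihilates $u$ and $\hat u$, and sends $u\phi$ to $u$. Setting
$E=u+u\phi N$ on $V'$ and $E=\hat u$ on $V''$, we get $\ddot E=(f+N)E$. By
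Lemmas~\ref{rosen} and~\ref{roter},
\[
dt\,dz+u^2\ip{dy'}{dy'}+\hat u^2\ip{dy''}{dy''}+2u^2\phi\,\ip{N\,dy}{dy}
\]
is an incomplete rank-two ECS metric with $\cP^\perp=\ker dr$. Its four terms
are those of \eqref{pow} multiplied by functions of degree $0$. Hence it is
$\Gamma$-invariant and descends to $M$. It is dilational there, since an
element of $\Gamma$ multiplies the parallel form $dt$ by $q$.

Suppose that this metric is locally homogeneous. The Ricci tensor
$(2-n)f\,dt^2$ then has no zeros, and determines up to a sign the form
$\zeta=dt/h$, where $h=|f|^{-1/2}$. As
$\nabla\zeta=-\dot h\,\zeta\otimes\zeta$, the function $|\dot h|$ is constant.
So $h$ is affine and of degree $1$, which makes $t^2f$ constant. Now
$\beta=t\dot u/u$, viewed as a function of $\log t$, is a periodic solution of
the autonomous equation $t\dot\beta=\beta-\beta^2+t^2f$. Having a critical
point, $\beta$ is constant by uniqueness of solutions. Thus $u$ is a multiple
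of $t^\alpha$, contrary to our assumption.
\end{proof}

\end{document}
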